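\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\square$}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A direct description of pseudo-K\"ahler Lie algebras\\ with abelian complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

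\begin{center}{\bf Abstract}\end{center}
{\small Bajo and Sanmart\'{\i}n proved that every pseudo-K\"ahler Lie algebra with abelian complex structure comes from a complex commutative associative algebra carrying a compatible hermitian form. We give a short proof which works on the Lie algebra itself, without complexification or para-K\"ahler structures. The associative product is $xy=\frac12(x\cdot y-Jx\cdot Jy)$, where the dot is the left-symmetric product of the symplectic form. Associativity and compatibility are the linear and the semilinear part of a single identity. The description by double extensions is also recovered, with a shorter treatment of its initial case.}

\section{Introduction}

A complex structure $J$ on a real Lie algebra $\fg$ is called abelian when $[Jx,Jy]=[x,y]$ for all $x,y\in\fg$. If $\fg$ also carries a $J$-invariant symplectic form $\omega$, then $\omega(Jx,y)$ is a pseudo-K\"ahler metric, whose signature may be arbitrary.

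Such complex structures are closely tied to commutative associative algebras. Each real algebra $\cA$ of this kind gives an example $\aff(\cA)$ \cite{BD}, and a positive definite K\"ahler metric forces $\fg$ to be a product of copies of $\aff(\R)$ and an abelian factor \cite[Theorem 4.1]{ABD}. The case of arbitrary signature was settled by Bajo and Sanmart\'{\i}n \cite[Theorem 3.7]{BS}: the triple $(\fg,\omega,J)$ is always built from a pair $(U,H)$, where $U$ is a complex commutative associative algebra and $H$ is a hermitian form subject to one compatibility condition. Their proof, the only one we know of, passes to the para-K\"ahler Lie algebra $\fg^\C$ and takes $U=\fg^{1,0}$, which is associative by a lemma of Bajo and Benayadi \cite[Lemma 4.1]{BB}. It then studies conjugation and the mixed products of $\fg^{1,0}$ and $\fg^{0,1}$ in order to find the adjoints of the multiplications, obtains compatibility from left-symmetry, and finally checks an isomorphism with $\fg$.

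In this paper we prove the theorem with $U=\fg$. The right multiplications of the left-symmetric product of $\omega$ are self-adjoint, and this gives the adjoints at once. The equation $[x,y]-[Jx,Jy]=0$, inserted in the two defining identities of a left-symmetric product, gives everything else. No result of \cite{BS} or \cite{BB} is used, and there is no isomorphism to check. This is done in Section 3, where we also see that the pair is unique. The last section, which is not needed for that proof, recovers the inductive description of \cite[Theorem 5.3]{BS}.

Several ingredients are borrowed. The left-symmetric product is classical \cite{Chu}, and its use in this problem comes from \cite{BB,BS}. Formula (\ref{split}) below is recorded in \cite[Remark 3.1]{BS} for the algebras constructed from a pair; we prove it first and read the pair from it. Taking the complex linear part of a connection is a standard device of hermitian geometry, applied to abelian complex structures in \cite[Section 4.2]{ABD}.

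\section{Preliminaries}

All vector spaces have finite dimension.

\begin{defi}{\em A {\it symplectic form} on a real Lie algebra $\fg$ is a non-degenerate skew-symmetric bilinear form $\omega$ satisfying
$$\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0.$$
The triple $(\fg,\omega,J)$ is a {\it pseudo-K\"ahler Lie algebra with abelian complex structure} if, in addition, $J\in\mathfrak{gl}(\fg)$ satisfies
$$J^2=-\mathrm{id},\qquad [Jx,Jy]=[x,y],\qquad \omega(Jx,Jy)=\omega(x,y).$$
A {\it holomorphic symplectomorphism} between two such triples is a Lie algebra isomorphism which respects $J$ and $\omega$.}
\end{defi}

\begin{example}{\em Let $\cA$ be a real commutative associative algebra which is {\it symmetric}, that is, equipped with a non-degenerate symmetric bilinear form $B$ such that $B(ab,c)=B(a,bc)$. The Lie algebra $\aff(\cA)=\cA\oplus\cA$ and its {\it standard} pseudo-K\"ahler structure are given by
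\begin{gather*}
[(a,b),(a',b')]=(0,ab'-a'b),\qquad J(a,b)=(-b,a),\\
\omega((a,b),(a',b'))=B(a,b')-B(b,a').
\end{gather*}}
\end{example}

A symplectic form defines a real bilinear product on $\fg$, the {\it left-symmetric product}, by
\begin{equation}\label{dot}
\omega(x\cdot y,z)=\omega([x,z],y).
\end{equation}
We recall its two basic properties \cite{Chu}, together with their proof.

\begin{lemma}\label{ls} For all $x,y,z\in\fg$,
$$x\cdot y-y\cdot x=[x,y],\qquad x\cdot(y\cdot z)-y\cdot(x\cdot z)=[x,y]\cdot z.$$
\end{lemma}
\dem Paired with $z$, the first identity is the cocycle condition. Since $\omega(x\cdot(y\cdot z),w)=\omega(z,[y,[x,w]])$, the second one, paired with $w$, follows from the Jacobi identity.\qed

\medskip

Hermitian forms are linear in the first variable and need not be definite. If $H$ is a non-degenerate one, $F^*$ denotes the $H$-adjoint of a $\C$-linear map $F$ and $W^\bot$ the $H$-orthogonal of a subspace $W$. Any other hermitian form is then $H(Tx,y)$ for a $\C$-linear map $T=T^*$.

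\begin{rema}\label{herm}{\em Let $\beta$ be a real skew-symmetric bilinear form on a complex vector space, with $\beta(ix,iy)=\beta(x,y)$. Then $\beta(ix,y)$ is symmetric, so $\beta$ is the imaginary part of the hermitian form $\beta(ix,y)+i\beta(x,y)$. Every hermitian form is obtained in this way from its imaginary part, and one is non-degenerate exactly when the other is.}
\end{rema}

\section{The associated commutative associative algebra}

We begin with the pairs introduced in \cite{BS} and the Lie algebras that they define. In any algebra whose product is written $xy$, we put $R_yx=xy$.

\begin{defi}{\em Let $U$ be a complex commutative associative algebra and $H$ a non-degenerate hermitian form on $U$. The pair $(U,H)$ is {\it APK-compatible} if
\begin{equation}\label{compat}
xR_z^*y=yR_z^*x\qquad\mbox{for all }x,y,z\in U.
\end{equation}
In that case $\fg_U$ denotes the real vector space $U$ with
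$$[x,y]=R_y^*x-R_x^*y,\qquad Jx=ix,\qquad \omega=\im H.$$}
\end{defi}

The next statement is \cite[Proposition 3.1 and Remark 3.1]{BS}. It is the converse of the theorem, whose proof does not depend on it.

\begin{prop}\label{converse} If $(U,H)$ is APK-compatible, then $\fg_U$ is a pseudo-K\"ahler Lie algebra with abelian complex structure, and its left-symmetric product is $x\cdot y=xy+R_y^*x$.
\end{prop}
\dem The bracket and $\omega$ are $J$-invariant, and $\omega$ is non-degenerate. Put $x\cdot y=xy+R_y^*x$. Then
$$\omega([x,z],y)=\im\big(H(x,yz)-H(z,xy)\big)=\omega(x\cdot y,z),$$
which is (\ref{dot}). Together with $x\cdot y-y\cdot x=[x,y]$, this gives the cocycle condition. It also gives
$$\omega([x,R_y^*z],w)=\omega(x\cdot w,R_y^*z)=\omega(xyw+yR_w^*x,z),$$
which is symmetric in $x,y$ by (\ref{compat}). Hence $[x,R_y^*z]=[y,R_x^*z]$, and the six terms in the cyclic sum of $[x,[y,z]]=[x,R_z^*y]-[x,R_y^*z]$ cancel in pairs.\qed

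\medskip

We now come to the main result.

\begin{theor}\label{main} Let $(\fg,\omega,J)$ be a pseudo-K\"ahler Lie algebra with abelian complex structure. Let $U$ be $\fg$, regarded as a complex vector space by $ix=Jx$, and define
\begin{equation}\label{pair}
H(x,y)=\omega(ix,y)+i\,\omega(x,y),\qquad xy=\tfrac12\big(x\cdot y-(ix)\cdot(iy)\big).
\end{equation}
Then $(U,H)$ is APK-compatible, and the identity map is a holomorphic symplectomorphism from $\fg$ onto $\fg_U$.
\end{theor}
\dem By Remark \ref{herm}, $H$ is a non-degenerate hermitian form with imaginary part $\omega$. For fixed $y$, the skew-symmetric form $(x,z)\mapsto\omega([x,z],y)$ is also $J$-invariant, so it equals $\im H(T_yx,z)$ for a $\C$-linear map $T_y=T_y^*$. By (\ref{dot}), $T_yx=x\cdot y$. Therefore $R_y=\frac12(T_y-iT_{iy})$ is $\C$-linear and $R_y+R_y^*=T_y$, that is,
\begin{equation}\label{split}
x\cdot y=xy+R_y^*x.
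\end{equation}
Since $i(y\cdot z)=(iy)\cdot z$, we have $2x(y\cdot z)=x\cdot(y\cdot z)-(ix)\cdot((iy)\cdot z)$. The two identities of Lemma \ref{ls} thus give
\begin{align}
2(xy-yx)&=[x,y]-[ix,iy]=0,\label{one}\\
2\big(x(y\cdot z)-y(x\cdot z)\big)&=\big([x,y]-[ix,iy]\big)\cdot z=0.\label{two}
\end{align}
By (\ref{one}) the product is commutative, hence $\C$-bilinear. By (\ref{split}), equation (\ref{two}) reads
$$x(yz)-y(xz)=yR_z^*x-xR_z^*y.$$
The left side is $\C$-linear in $z$ and the right side is semilinear in $z$, so both vanish. The right side gives (\ref{compat}), and the left side gives associativity: $x(yz)=x(zy)=z(xy)=(xy)z$. Finally, (\ref{split}) and (\ref{one}) yield
$$[x,y]=x\cdot y-y\cdot x=R_y^*x-R_x^*y,$$
so $\fg$ and $\fg_U$ have the same bracket, as well as the same $J$ and $\omega$.\qed

\begin{coro} The constructions of Proposition \ref{converse} and Theorem \ref{main} are inverse to each other. The holomorphic symplectomorphisms $\fg_{U_1}\to\fg_{U_2}$ are exactly the isometric algebra isomorphisms $(U_1,H_1)\to(U_2,H_2)$. In particular, the pair attached to $(\fg,\omega,J)$ is unique up to isomorphism.
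\end{coro}
\dem In $\fg_U$ we have $x\cdot y=xy+R_y^*x$ and $(ix)\cdot(iy)=-xy+R_y^*x$, so (\ref{pair}) returns the original pair. Each structure is therefore defined in terms of the other, and a bijection preserves one if and only if it preserves the other.\qed

\section{Inductive description of the compatible pairs}

For an APK-compatible pair, let $N=\ann(U)=\{w\in U: wU=\{0\}\}$. Since $H(R_y^*x,w)=H(x,yw)$, we have
\begin{equation}\label{perp}
N^\bot=\mbox{span}_\C\{R_y^*x: x,y\in U\}.
\end{equation}
There are two cases, according to whether $H$ is degenerate on $N$ or not. The non-degenerate case is reached in \cite{BS} through Propositions 3.2, 3.5 and 3.6 and two lemmas, by constructing a semilinear involution. It is shorter to write down the real form directly. Its main summand is $J[\fg,\fg]$, as the definite case \cite{ABD} suggests.

\begin{prop}\label{base} Let $(U,H)$ be APK-compatible, with $N\cap N^\bot=\{0\}$. Then $\fg_U$ is holomorphically symplectomorphic to $\aff(\cA)$, with its standard structure, for some symmetric commutative associative algebra $(\cA,B)$.
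\end{prop}
\dem Put $s(x,y)=R_y^*x+R_x^*y$. Let $\cA$ be the real span of all the $s(x,y)$ and of an orthogonal basis of $N$. Since $2R_y^*x=s(x,y)-i\,s(ix,y)$, equation (\ref{perp}) gives $\cA+i\cA=N+N^\bot=U$.

By (\ref{compat}), $R_{s(x,y)}=R_xR_y^*+R_yR_x^*$, so $R_a$ is self-adjoint for every $a\in\cA$. Consequently, for $a,b\in\cA$,
$$ab=\tfrac12s(a,b)\in\cA,\qquad H(a,s(x,y))=2\re H(ax,y).$$
Thus $\cA$ is a real subalgebra on which $H$ is real. An element of $\cA\cap i\cA$ pairs with $\cA$ into $\R\cap i\R=\{0\}$, and so it vanishes. Hence $U=\cA\oplus i\cA$, and the restriction $B$ of $-\frac14H$ makes $\cA$ a symmetric algebra. The map $\psi(a,b)=-\frac12(a+ib)$ commutes with $J$, and, as $R_{a+ib}^*=R_{a-ib}$,
\begin{align*}
[\psi(a,b),\psi(a',b')]&=-\tfrac i2(ab'-a'b)=\psi(0,ab'-a'b),\\
\im H(\psi(a,b),\psi(a',b'))&=B(a,b')-B(b,a').
\end{align*}
So $\psi:\aff(\cA)\to\fg_U$ is a holomorphic symplectomorphism.\qed

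\medskip

In the degenerate case we follow the reduction of \cite{BS} and write out its verification. We first recall the extensions of \cite[Proposition 5.1]{BS}.

\begin{defi}{\em Let $(U,H)$ be APK-compatible. Take $a_0,b_0\in U$, $\varepsilon\in\R$, $\alpha_0\in\C$, a $\C$-linear map $D:U\to U$ and a semilinear map $\tau:U\to U$ with $H(x,\tau y)=H(y,\tau x)$. Assume that, for all $x,y\in U$,
$$\begin{array}{lll}
\mbox{(E1)}&\tau R_x=R_x^*\tau,&\\
\mbox{(E2)}&D(xy)=(Dx)y,&\tau Dx=R_x^*b_0,\\
\mbox{(E3)}&D^2-\varepsilon D=R_{a_0},&\tau a_0=D^*b_0-\varepsilon b_0,\\
\mbox{(E4)}&\tau R_x^*=R_x\tau,&\\
\mbox{(E5)}&DR_x^*=R_{\tau x},&\tau^2=R_{b_0},\\
\mbox{(E6)}&\tau D^*=D\tau,&\\
\mbox{(E7)}&DD^*=R_{b_0},&\tau b_0=Db_0.
\end{array}$$
Extend $H$ to a hermitian form $\tH$ on $\tU=\C v_0\oplus U\oplus\C u_0$ for which $u_0,v_0$ are isotropic, orthogonal to $U$, and satisfy $\tH(u_0,v_0)=1$. Give $\tU$ the commutative product
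\begin{equation}\label{star}
\begin{array}{ll}
u_0\star\tU=\{0\},& x\star y=xy+H(x,\tau y)u_0,\\[2pt]
v_0\star x=Dx+H(x,b_0)u_0,\qquad& v_0\star v_0=\varepsilon v_0+a_0+\alpha_0u_0.
\end{array}
\end{equation}
Then $(\tU,\tH)$ is called an {\it APK double extension} of $(U,H)$ by a one-dimensional algebra.}
\end{defi}

Complex values of $\varepsilon$ are allowed in \cite{BS}; for these, $\varepsilon b_0$ in (E3) should be read as $\bar\varepsilon b_0$. Real values turn out to be enough.

\begin{theor} Let $(\tU,\tH)$ be APK-compatible and let $N=\ann(\tU)$. If $N\cap N^\bot\neq\{0\}$, then $(\tU,\tH)$ is an APK double extension of an APK-compatible pair by a one-dimensional algebra.

Consequently, every APK-compatible pair is obtained by finitely many, possibly zero, APK double extensions from the pair of an algebra $\aff(\cA)$ with its standard structure.
\end{theor}
\dem Write $\star$ for the product of $\tU$ and $\tR_\xi$ for its multiplications. For $w\in N$ we have $\eta\star\tR_\xi^*w=w\star\tR_\xi^*\eta=0$. By this and (\ref{perp}), the commuting maps $\tR_\xi^*$ preserve $N\cap N^\bot$, so they have a common eigenvector $u_0$ in it. The vector $u_0$ is isotropic. Choose an isotropic $v_0$ with $\tH(u_0,v_0)=1$, put $U=\{u_0,v_0\}^\bot$, and let $H$ be the restriction of $\tH$ to $U$, which is non-degenerate.

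The space $u_0^\bot=U\oplus\C u_0$ is an ideal, because the $\tR_\xi^*$ preserve $\C u_0$. Hence $\star$ has the form (\ref{star}) for a commutative product on $U$ and some $D,\tau,a_0,b_0,\alpha_0,\varepsilon$, with $H(x,\tau y)=H(y,\tau x)$. Replacing $(u_0,v_0)$ by $(u_0/\bar c,cv_0)$ multiplies $\varepsilon$ by $c$, so we may assume that $\varepsilon$ is real.

By (\ref{perp}), all the vectors $\tR_\xi^*\eta$ lie in $u_0^\bot$. Pairing them with $U$ shows that, for $x,z\in U$ and modulo $\C u_0$,
$$\tR_z^*x\equiv R_z^*x,\qquad \tR_z^*v_0\equiv\tau z,\qquad \tR_{v_0}^*x\equiv D^*x,\qquad \tR_{v_0}^*v_0\equiv b_0.$$
The table lists seven instances of associativity and of (\ref{compat}) in $\tU$, with $x,y,z\in U$, and their components according to (\ref{star}).
{\footnotesize
$$\begin{array}{c|l|l}
\mbox{identity in }\tU&\mbox{component in }U&\mbox{coefficient of }u_0\\ \hline
(x\star y)\star z=x\star(y\star z)&(xy)z=x(yz)&H(xy,\tau z)=H(x,\tau(yz))\\[2pt]
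v_0\star(x\star y)=y\star(v_0\star x)&D(xy)=y(Dx)&H(xy,b_0)=H(y,\tau Dx)\\[2pt]
v_0\star(v_0\star x)=x\star(v_0\star v_0)&D^2x=\varepsilon Dx+xa_0&H(Dx,b_0)=H(x,\varepsilon b_0+\tau a_0)\\[2pt]
x\star\tR_z^*y=y\star\tR_z^*x&xR_z^*y=yR_z^*x&H(x,\tau R_z^*y)=H(R_z^*x,\tau y)\\[2pt]
v_0\star\tR_z^*x=x\star\tR_z^*v_0&DR_z^*x=x(\tau z)&H(R_z^*x,b_0)=H(x,\tau^2z)\\[2pt]
x\star\tR_{v_0}^*y=y\star\tR_{v_0}^*x&xD^*y=yD^*x&H(x,\tau D^*y)=H(D^*x,\tau y)\\[2pt]
v_0\star\tR_{v_0}^*x=x\star\tR_{v_0}^*v_0&DD^*x=xb_0&H(D^*x,b_0)=H(x,\tau b_0)
\end{array}$$}
The middle entries of the first and fourth rows say that $(U,H)$ is APK-compatible. After taking adjoints in the last column, row $k$ gives (E$k$). This proves the first assertion. The second follows by induction on the dimension, which drops by two at each step until Proposition \ref{base} applies.\qed

\end{document}
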